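\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode,float}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rvx}{\mathbf{x}}
\newcommand{\rvy}{\mathbf{y}}
\newcommand{\rvz}{\mathbf{z}}
\newcommand{\rvw}{\mathbf{w}}
\newcommand{\rvv}{\mathbf{v}}
\newcommand{\rvu}{\mathbf{u}}
\newcommand{\rvs}{\mathbf{s}}
\newcommand{\rvt}{\mathbf{t}}
\newcommand{\rve}{\mathbf{e}}
\newcommand{\rvm}{\mathbf{m}}
\newcommand{\rvc}{\mathbf{c}}
\newcommand{\rvg}{\mathbf{g}}
\newcommand{\rvxi}{\boldsymbol{\xi}}
\newcommand{\rvnu}{\boldsymbol{\nu}}
\newcommand{\rvtau}{\boldsymbol{\tau}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
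\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}

\title{Feedback Capacity of the Gaussian Multiple-Access Channel
with Colored Noise: Linear Codes Are Not Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-user Gaussian multiple-access channel with noiseless feedback and colored noise. For white noise, Ozarow proved that the cut-set bound is tight and that linear feedback achieves it. For a single user, linear feedback remains optimal when the noise is colored. In this paper, we show that neither part of Ozarow's theorem extends to colored noise. The capacity region lies strictly between the linear-feedback region and the cut-set bound for all nonwhite first-order ARMA noise at all powers, and for every nonwhite positive rational spectrum when the second user has enough power. For first-order noise we also find the exact asymptotic shape of the region at its corners. If one user operates $\varepsilon$ below its feedback capacity, the best rate of the other is asymptotic to $P_2\log\log(1/\varepsilon)/(8\sigma^2\log(1/\varepsilon))$, where $P_2$ is the other user's power and $\sigma^2$ is the innovation variance of the noise. Linear codes achieve only $\Theta(\varepsilon\log(1/\varepsilon))$, while the cut-set bound stays bounded away from zero. The converse rests on a quantitative form of the theorem of Fay and Sabag that no optimal single-user input has a feedback-independent component. The matching code combines a Schalkwijk--Kailath scheme with a modulo operation on the feedback.
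\end{abstract}

\section{Introduction}\label{sec:intro}
We study the two-user additive Gaussian multiple-access channel (MAC)
\begin{equation}\label{eq:channel}
\rvy_i=\rvx_{1,i}+\rvx_{2,i}+\rvz_i,\qquad i=1,2,\ldots,
\end{equation}
in which $\{\rvz_i\}$ is zero-mean stationary Gaussian noise with power spectral density (PSD) $S$. User $j$ holds a uniform message $\rvm_j$ of rate $R_j$, and the two messages and the noise are independent. Both users receive noiseless feedback, so $\rvx_{j,i}=f_{j,i}(\rvm_j,\rvy^{i-1})$. A code of length $n$ must satisfy $\frac1n\sum_{i=1}^n\E[\rvx_{j,i}^2]\le P_j$, and the receiver estimates both messages from $\rvy^n$. The capacity region $\cC$ is the closure of the set of rate pairs attainable with vanishing average error probability.

\subsection{Linear feedback and the cut-set bound}
There are two standard bounds on $\cC$. Following \cite{AWKJ}, a \emph{linear-feedback code} has inputs
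\begin{equation}\label{eq:linear}
\rvx_j^n=\Theta_j(\rvm_j)+A_j\rvy^n,\qquad j=1,2,
\end{equation}
where $\Theta_j$ is an arbitrary map into $\mathbb R^n$ and $A_j$ is strictly lower triangular. This class contains all codes without feedback and all Schalkwijk--Kailath (SK) schemes \cite{SK}. We denote the region that it achieves by $\cC_\lin$. The \emph{cut-set region} $\cC_\cut$ consists of the limits, as $n\to\infty$, of pairs satisfying
\begin{align}
nR_1&\le\textstyle\sum_{i=1}^n h(\rvy_i\mid\rvy^{i-1},\rvx_2^i)-h(\rvz^n),\nonumber\\
nR_2&\le\textstyle\sum_{i=1}^n h(\rvy_i\mid\rvy^{i-1},\rvx_1^i)-h(\rvz^n),\label{eq:cut}\\
n(R_1+R_2)&\le h(\rvy^n)-h(\rvz^n).\nonumber
\end{align}
Here the inputs obey the power constraints and may be drawn jointly, given the past inputs and outputs. Thus $\cC_\lin\subseteq\cC\subseteq\cC_\cut$.

For white noise, Ozarow \cite{Ozarow} proved that
\begin{equation}\label{eq:ozarow}
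\cC_\lin=\cC=\cC_\cut.
\end{equation}
Kramer \cite{Kramer} extended the linear code to more users. For equal powers, Ardestanizadeh \emph{et al.} \cite{AWKJ} showed that its sum rate is optimal among linear codes, and Sula, Gastpar, and Kramer \cite{SGK} showed that it is optimal among all codes.

For one user and colored noise, linear feedback is again optimal, by the theorem of Cover and Pombra \cite{CP}. Kim \cite{Kim} expressed the capacity as a stationary variational problem and asserted that its feedback-independent input component can be removed. After a gap in that argument was pointed out in \cite{DO}, Fay and Sabag \cite{FS} used a perturbation argument to prove more: for nonwhite rational spectra, this component vanishes at \emph{every} optimizer. Su, Xu, and Han \cite{SXH} treated general spectra and studied attainment and uniqueness.

For two users and colored noise, Pombra and Cover \cite{PC} proved that feedback at most doubles the sum capacity, and Ordentlich \cite{Ord} extended the bound to the whole region. To our knowledge, it has remained open whether either equality in \eqref{eq:ozarow} holds in this setting.

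\subsection{Contribution}
We show that both equalities fail. They fail at all powers for first-order ARMA noise, and at all large $P_2$ for every nonwhite positive rational PSD. The failure occurs at a corner of the region. In these cases we determine the corner point exactly, and for first-order noise we determine the boundary near it, including the leading constant.

The starting point is the observation of \cite{FS} that every optimal input is a function of the past noise alone. With one user, this property yields a coding scheme. With two users, it becomes a constraint. We show that an encoder operating near its single-user capacity, whether linear or not, must track a specific filtered version of the noise. On the MAC, user~1 observes only $\rvx_2+\rvz$. For first-order noise it must therefore decode each symbol of user~2 as soon as it arrives. Linear processing does this poorly, whereas a lattice signal and a modulo operation do it well.

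Several tools are borrowed. Recovering a Gaussian sequence from its residues by linear prediction is the principle of modulo-PCM \cite{ER,OTHSW}. Modulo operations were combined with SK coding, for noisy feedback, in \cite{BS}. The usefulness of discrete inputs under an MMSE disturbance constraint was shown in \cite{Dytso}. Our converse uses a two-point bound of Ziv--Zakai type \cite{ZZ} and a step-by-step change of measure in the spirit of the lower bound in \cite{GN}.

\paragraph*{Notation}
Bold letters are random variables, and logarithms are natural. We write $h$, $\mathsf H$, and $h_2$ for differential, discrete, and binary entropy, and $\mmse(\rvx\mid\cF):=\E[\Var(\rvx\mid\cF)]$. The variable $\zeta$ is the unit delay, and $\avg f$ is the mean of $f$ over $|\zeta|=1$. A filter is \emph{stable} if it is a real rational function without poles in $|\zeta|\le1$, and $F\rvx$ is the sequence $\rvx$ filtered by $F$. One-sided sequences are identified with power series. The letter $K$ denotes constants that may change from line to line but do not depend on $P_2$ or on the code.

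\paragraph*{Organization}
Section~\ref{sec:model} describes the noise and the optimal single-user filter. Section~\ref{sec:main} states the results and the coding scheme. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusions} lists what remains open.

\section{Noise model and the single-user optimum}\label{sec:model}
This section fixes the class of noise processes and collects the properties of the single-user problem that govern the corner of the MAC.

\subsection{Rational noise model}
The following two assumptions hold throughout.
\begin{assumption}\label{ass:rational}
The PSD $S$ is rational, finite, and strictly positive on the unit circle.
\end{assumption}
\begin{assumption}\label{ass:nonwhite}
The PSD $S$ is not constant.
\end{assumption}
We can then write $S=|H|^2$, where $H$ and $1/H$ are stable and $\sigma:=H(0)>0$. Thus $\rvz=H\rvw$ with $\rvw_i$ i.i.d.\ $\mathcal N(0,1)$, and $\sigma^2$ is the innovation variance. Write $H=N/D$ in lowest terms. The \emph{order} of the noise is $d:=\max\{\deg N,\deg D\}$.

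\subsection{Capacity optimization and the optimal filter}
Let $C_1$ be the feedback capacity of user~1 alone at power $P_1>0$. By \cite[Thm.~3.2]{Kim},
\begin{equation}\label{eq:kim}
C_1=\sup\left\{\tfrac12\avg{\log\frac{S_V+|1+B|^2S}{S}}:\ \avg{S_V+|B|^2S}\le P_1\right\},
\end{equation}
where $S_V\ge0$ is even and $B$ ranges over Hardy-space $\mathcal H^2$ functions with real coefficients and $B(0)=0$. We use the component-removal theorem of \cite{FS} in the spectral form proved in \cite[Sec.~2]{SXH}: \emph{under Assumptions~\ref{ass:rational} and~\ref{ass:nonwhite}, the supremum in \eqref{eq:kim} is attained by a unique pair, and this pair has $S_V=0$.} From now on, $B$ is the optimal filter and $Q:=|1+B|^2S$ is its output PSD.

Perturbing this optimizer gives the next lemma. Its first two parts are a version of the optimality conditions in \cite{Kim,SXH}. We prove it in Section~\ref{sec:technical} in the form that we need.

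\begin{lemma}[Optimality conditions]\label{lem:kkt}
The filter $B$ is stable, $\avg{|B|^2S}=P_1$, and there is $\lambda>0$ such that, on the unit circle,
\begin{enumerate}
\item[(i)] $2\lambda-1/Q=|W|^2$ for a stable filter $W$ with no zeros in $|\zeta|<1$;
\item[(ii)] $\psi:=1/(1+B)-2\lambda S\overline B$ coincides with a stable filter.
\end{enumerate}
If $d=1$, then $W$ and $B/\zeta$ have no zeros in $|\zeta|\le1$.
\end{lemma}

\subsection{Zeros of the optimal filter}
By Jensen's formula, $C_1$ is the sum of $\log(1/|\alpha|)$ over the zeros $\alpha$ of $1+B$ in the unit disk. For the MAC, the zeros of $B$ itself also matter. Let $k\ge1$ be the order of the zero of $B$ at the origin, and define
\begin{equation}\label{eq:R0}
R_0:=\sum_{\alpha:\ B(\alpha)=0,\ 0<|\alpha|<1}\log\frac1{|\alpha|},
\end{equation}
counting multiplicities. We call the pair $(S,P_1)$ \emph{regular} if $WB/\zeta$ has no zeros in $|\zeta|\le1$. A regular pair has $k=1$ and $R_0=0$.

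\begin{example}[ARMA$(1,1)$]\label{ex:arma}
Let $H=\sigma(1+h_1\zeta)/(1+h_0\zeta)$ with $|h_0|,|h_1|<1$ and $h_0\ne h_1$. This covers all nonwhite AR$(1)$ and MA$(1)$ noise with a positive PSD. By Lemma~\ref{lem:kkt}, $(S,P_1)$ is regular for every $P_1>0$.
\end{example}

\section{Main results}\label{sec:main}
For $0\le\varepsilon\le C_1$, define
\[
R(\varepsilon):=\max\{R_2:(C_1-\varepsilon,R_2)\in\cC\},
\]
and define $R_\lin(\varepsilon)$ and $R_\cut(\varepsilon)$ in the same way from $\cC_\lin$ and $\cC_\cut$. The other corner is obtained by exchanging the users.

\begin{theorem}[Corner point and strict inclusions]\label{thm:corner}
Let Assumptions~\ref{ass:rational} and~\ref{ass:nonwhite} hold, and fix $P_1>0$.
\begin{enumerate}
\item[(i)] For every $P_2>0$,
\begin{equation}\label{eq:corner}
R(0)\le R_0,\qquad R_\cut(0)\ge\tfrac12\log\left(1+\frac{P_2}{\sigma^2e^{2C_1}}\right).
\end{equation}
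For all sufficiently large $P_2$, $R_\lin(0)=R(0)=R_0$.
\item[(ii)] The inclusions $\cC_\lin\subsetneq\cC\subsetneq\cC_\cut$ are strict for all sufficiently large $P_2$. If $R_0=0$, they are strict for every $P_2>0$.
\end{enumerate}
\end{theorem}

With white noise, the second expression in \eqref{eq:corner} is Ozarow's corner rate, and it is achievable. With the noise of Example~\ref{ex:arma}, a user that operates at its feedback capacity leaves no rate at all to the other user, however large the other's power. The next theorem shows how fast this rate recovers.

\begin{theorem}[Boundary near the corner]\label{thm:sharp}
Let $(S,P_1)$ be regular. For fixed $P_2>0$ and $\varepsilon\to0$,
\begin{equation}\label{eq:sharp}
R(\varepsilon)=(1+o(1))\,\frac{P_2}{8\sigma^2}\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)},
\qquad
R_\lin(\varepsilon)=\Theta\!\left(\varepsilon\log\frac1\varepsilon\right).
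\end{equation}
For fixed $0<\varepsilon<\min\{1,C_1\}$ and $P_2\to\infty$,
\begin{equation}\label{eq:prelog}
R(\varepsilon)\ge\tfrac12\log P_2-O(1),\qquad R_\lin(\varepsilon)\le K\varepsilon\log P_2+O(1),
\end{equation}
where $K$ depends only on $S$ and $P_1$.
\end{theorem}

Thus, at a given rate for user~1, the loss that linear feedback causes to user~2 is unbounded both as a ratio and as a difference.

\begin{remark}
The upper bounds on $R$ and $R_\lin$ use only that each message can be decoded from $\rvy^n$ and the other message. All statements about these two functions therefore also hold for the two-way channel in which both terminals observe \eqref{eq:channel} and decode each other. With white noise, the capacity region of that channel is a rectangle \cite{Han}.
\end{remark}

\subsection{An SK scheme with modulo feedback}\label{sec:scheme}
User~2 ignores the feedback and transmits points of the lattice $a\mathbb Z$. User~1 observes $\rvx_{2,i}+\rvz_i$ and hence knows $\rvz_i$ modulo $a$. It resolves the ambiguity by linear prediction and drives its SK encoder with the resulting estimate $\hat\rvz$. A single wrong estimate can defeat an ordinary SK decoder. The errors, however, are rare and lie on the lattice, so the receiver can try all plausible error patterns at a small cost in rate.

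\underline{Scheme parameters:}
Let $[u]_a$ be the point of $a\mathbb Z$ nearest to $u$, with ties rounded up. Fix integers $m>q\ge0$. Divide time into frames of length $m$, and call the first $q$ times of each frame \emph{pilots}. Let $\sum_{l=1}^qc_l\rvz_{i-l}$ be the best linear predictor of $\rvz_i$ of order $q$. Its error variance $\sigma_q^2$ decreases to $\sigma^2$ as $q\to\infty$.

The codewords of user~2 are drawn independently and uniformly from
\[
\mathcal X_n:=\{x\in a\mathbb Z^n:\ \|x\|^2\le nP_2,\ x_i=0\text{ at all pilots}\}.
\]
Let $p_1$ be the polynomial with $p_1(0)=1$ whose zeros are those of $1+B$ in the unit disk. User~1 is active for $n'\le n$ channel uses. Its codewords $\theta$ are drawn independently and uniformly from the SK constellation $\mathcal P_{n'}(p_1)$ of Lemma~\ref{lem:sk} below. The number $n'$ and two small thresholds $\mu,\mu'$ are specified in Section~\ref{sec:proofscheme}.

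\begin{algorithm}[H]
\caption{SK scheme with modulo feedback}\label{alg:scheme}
\begin{algorithmic}[1]
\State \textbf{User 2} transmits its codeword $\rvx_2^n$.
\For{$i=1,\ldots,n'$}
\State \textbf{User 1} transmits $\rvx_{1,i}=\theta_i+(B\hat\rvz)_i$ and computes $\rvu_i=\rvy_i-\rvx_{1,i}$.
\State At a pilot it sets $\hat\rvz_i=\rvu_i$. Otherwise it sets $\hat\rvz_i=\rvu_i-\bigl[\rvu_i-\sum_{l=1}^qc_l\hat\rvz_{i-l}\bigr]_a$.
\EndFor
\State \textbf{The receiver} finds the unique codeword $x_2$ with $\|[\rvy^n]_a-x_2\|^2\le n\mu'$.
\State For each $e\in a\mathbb Z^{n'}$ with $\|e\|^2\le n\mu$, it applies the SK decoder to $\rvy^{n'}-x_2^{n'}+e$.
\State \Return $x_2$ and the unique codeword of user~1 among the results.
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Achievable rates]\label{prop:scheme}
Fix $m>q\ge0$ and $0<\eta<1$. There are $a_0,c>0$, independent of $P_2$, such that for every $a\ge a_0$ the region $\cC$ contains the pair
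\begin{equation}\label{eq:rates}
R_1=C_1-\exp\left\{-\frac{(1-\eta)a^2}{8\sigma_q^2}\right\},\qquad
R_2=\left[\Bigl(1-\frac qm\Bigr)\chi\Bigl(\frac{P_2}{a^2}\Bigr)-e^{-ca^2}\right]^+,
\end{equation}
where $\chi(s):=\max\{h_2(\min\{s,\frac12\}),\ \frac12\log s\}$.
\end{proposition}

\section{Proofs}\label{sec:proofs}
We first prove the two theorems from a sequence of lemmas, and then prove Proposition~\ref{prop:scheme}.

\subsection{Notation}\label{sec:notation}
For the converse, we turn a code of length $n$ into a stationary process. Run the code in consecutive blocks of the two-sided noise process, with fresh independent messages in each block. The encoders use only the outputs of the current block. Shift the block boundaries by an independent offset $\rvtau$, uniform on $\{0,\ldots,n-1\}$. Then $(\rvx_1,\rvx_2,\rvz)$ is stationary and $\E[\rvx_{j,0}^2]\le P_j$.

Let $\cM_j$ be the $\sigma$-field generated by $\rvtau$ and all messages of user $j$, and put
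\[
\cF_i:=\sigma(\cM_1,\rvy_{\le i}),\qquad \cG_i:=\sigma(\cM_1,\cM_2,\rvw_{\le i}).
\]
Thus $\cF_i$ is what user~1 knows after time $i$. The inputs at time $i$ are $\cG_{i-1}$-measurable, and $\rvw_i$ is independent of $\cG_{i-1}$. Define
\[
I_1:=h(\rvy_0\mid\cM_2,\rvy_{<0})-h(\sigma\rvw_0),\qquad
I_2:=h(\rvy_0\mid\cF_{-1})-h(\sigma\rvw_0).
\]
By the chain rule over one block, $nI_2$ is the mutual information between $\cM_2$ and the outputs of that block, given $\cM_1$ and all earlier outputs. The message $\rvm_2$ of the block is independent of this conditioning. The same holds with the users exchanged, so
\begin{equation}\label{eq:fano}
nI_1\ge I(\rvm_1;\rvy^n\mid\rvm_2),\qquad nI_2\ge I(\rvm_2;\rvy^n\mid\rvm_1).
\end{equation}
By Fano's inequality, for each $(R_1,R_2)\in\cC$ there are codes with $I_j\ge R_j-o(1)$ for both users.

For a linear-feedback code, $(I-A_1-A_2)\rvy^n=\Theta_1+\Theta_2+\rvz^n$, so the right sides of \eqref{eq:fano} equal $I(\Theta_j;\Theta_j+\rvz^n)$. Replace each $\Theta_j$ by a Gaussian vector with the same mean and covariance, and regard that vector as the message. The powers are unchanged, these mutual informations do not decrease, and \eqref{eq:fano} remains valid. We call the result a \emph{Gaussian code}. All its variables are jointly Gaussian given $\rvtau$. To bound $\cC_\lin$, it suffices to bound $(I_1,I_2)$ for Gaussian codes.

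Finally, the whitened observation of user~1 is
\[
\rvt:=H^{-1}(\rvy-\rvx_1)=\rvs+\rvw,\qquad \rvs:=H^{-1}\rvx_2,\qquad \E[\rvs_0^2]\le P':=P_2/\min S.
\]
Since $\sigma\rvt_i-\rvy_i$ is $\cF_{i-1}$-measurable, we have $\cF_i=\sigma(\cF_{i-1},\rvt_i)$ and
\begin{equation}\label{eq:I2}
I_2=h(\rvt_0\mid\cF_{-1})-h(\rvw_0)=I(\rvs_0;\rvt_0\mid\cF_{-1}).
\end{equation}
Let $b_0$ be the Blaschke product with the zeros listed in \eqref{eq:R0}, normalized by $b_0(0)=\beta:=e^{-R_0}$. Put $\rvxi:=b_0\rvw$, so that $\E[\rvxi_0^2]=1$. For a regular pair, $\rvxi=\rvw$.

\subsection{Proofs of Theorems~\ref{thm:corner} and~\ref{thm:sharp}}
The converse has three steps. The first bounds the part of the input that differs from the optimal filtered noise. The second deduces that user~1 knows $\rvxi$ almost exactly. The third limits the rate of user~2 under that knowledge.

\begin{lemma}[Quantitative component removal]\label{lem:removal}
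For every code, $\rvv:=\rvx_1-B\rvz$ satisfies
\[
\E[(W\rvv)_0^2]\le2(C_1-I_1).
\]
\end{lemma}

\begin{lemma}[Noise tracking]\label{lem:tracking}
There is $\gamma\in(0,1]$, with $\gamma=1$ for a regular pair, such that $I_1\ge C_1-\varepsilon$ and $0<\varepsilon\le1$ imply $\mmse(\rvxi_0\mid\cF_{k-1})\le K\varepsilon^\gamma$.
\end{lemma}

\begin{lemma}[Rate of the second user]\label{lem:rate}
Suppose that $\mmse(\rvxi_0\mid\cF_{k-1})\le\delta$, where $\delta>0$. In the following, $o(1)$ refers to $\delta\to0$ at fixed $P_2$ and is uniform over codes.
\begin{enumerate}
\item[(i)] Every code has $I_2\le R_0+o(1)$.
\item[(ii)] Every Gaussian code has $I_2\le R_0+K(1+P')\delta^{1/(2k+2)}$.
\item[(iii)] For a regular pair, every Gaussian code has $I_2\le\frac\delta2\bigl(1+\log(1+P'/\delta)\bigr)$.
\item[(iv)] For a regular pair, every code has $I_2\le(1+o(1))\dfrac{P_2\log\log(1/\delta)}{8\sigma^2\log(1/\delta)}$.
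\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
\emph{(i)} The bound $R(0)\le R_0$ follows from Lemmas~\ref{lem:tracking} and~\ref{lem:rate}(i). Lemma~\ref{lem:linearcorner} below shows that linear codes attain it for large $P_2$.

For the cut-set bound, let $\rvx_1^n$ be the optimal single-user Gaussian input of \cite{CP}. It depends strictly causally on the noise, which is allowed in \eqref{eq:cut} because the past inputs and outputs determine the past noise. It satisfies $h(\rvx_1^n+\rvz^n)-h(\rvz^n)=nC_1+o(n)$. Let $\rvx_2^n$ be i.i.d.\ $\mathcal N(0,P_2)$ and independent of $(\rvx_1^n,\rvz^n)$, and recall that $h(\rvz^n)=\frac n2\log(2\pi e\sigma^2)+o(n)$.

Up to $o(n)$, the first bound in \eqref{eq:cut} is then $nC_1$. The second is at least $\frac n2\log(1+P_2/\sigma^2)$, since each conditional entropy is at least $h(\rvx_{2,i}+\sigma\rvw_i)$. The third is at least $\frac n2\log(e^{2C_1}+P_2/\sigma^2)$ by the entropy power inequality. This proves \eqref{eq:corner}.

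\emph{(ii)} By \eqref{eq:corner}, $\cC\ne\cC_\cut$ whenever $P_2>\sigma^2e^{2C_1}(e^{2R_0}-1)$. For linear codes, Lemmas~\ref{lem:tracking} and~\ref{lem:rate}(ii) give, for small $\varepsilon>0$,
\begin{equation}\label{eq:linbound}
R_\lin(\varepsilon)\le R_0+K(1+P_2)\,\varepsilon^{\gamma/(2k+2)}.
\end{equation}
Apply Proposition~\ref{prop:scheme} with $q=0$, $m=1$, and $\eta=\frac12$, so that $\varepsilon=\exp\{-a^2/(16\sigma_0^2)\}$.

If $R_0=0$, fix $P_2$ and let $a\to\infty$. Then $R(\varepsilon)\ge P_2/a^2$ for large $a$, while \eqref{eq:linbound} is exponentially small in $a^2$. For general $R_0$, take $a=e^{-R_0-2}\sqrt{P_2}$ and let $P_2\to\infty$. Then $R(\varepsilon)\ge R_0+1$, while \eqref{eq:linbound} tends to $R_0$. In both cases $\cC_\lin\ne\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
All upper bounds follow from Lemma~\ref{lem:rate}(iii) and (iv), with $\delta=K\varepsilon$ by Lemma~\ref{lem:tracking}.

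For the lower bound on $R$ in \eqref{eq:sharp}, apply Proposition~\ref{prop:scheme} with $a^2=8\sigma_q^2\log(1/\varepsilon)/(1-\eta)$. Since $h_2(s)\sim s\log(1/s)$ as $s\to0$,
\[
R(\varepsilon)\ge(1+o(1))\Bigl(1-\frac qm\Bigr)(1-\eta)\frac{P_2\log\log(1/\varepsilon)}{8\sigma_q^2\log(1/\varepsilon)}.
\]
Now let $m\to\infty$, then $q\to\infty$, and then $\eta\to0$. The lower bound in \eqref{eq:prelog} is Proposition~\ref{prop:scheme} with $q=0$ and a fixed large $a$.

Finally, let user~1 use a linear capacity-achieving code for a fraction $1-\varepsilon/C_1$ of the time, and let user~2 spend all its energy in the remaining time without feedback. This gives
\[
R_\lin(\varepsilon)\ge\frac{\varepsilon}{2C_1}\log\left(1+\frac{P_2C_1}{\varepsilon\max S}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
We complete the square around the optimizer, as in the sufficiency arguments of \cite{Kim}, and keep the remainder. By Lemma~\ref{lem:kkt}, $Q$ is rational and positive. Write $Q=|G|^2$ with $G$ and $1/G$ stable and $G(0)>0$. Then $\log(G(0)/\sigma)=C_1$.

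Let $\rvg:=G^{-1}(\rvx_1+\rvz)$. Since $\rvx_1+\rvz=\rvy-\rvx_2$, the variable $G(0)\rvg_0$ differs from $\rvy_0$ by a function of $(\cM_2,\rvy_{<0})$. The Gaussian entropy bound gives
\begin{equation}\label{eq:I1}
I_1\le C_1+\tfrac12\log\E[\rvg_0^2]\le C_1+\tfrac12\bigl(\E[\rvg_0^2]-1\bigr).
\end{equation}
Substitute $\rvx_1=BH\rvw+\rvv$ and $\rvx_1+\rvz=(1+B)H\rvw+\rvv$, and expand the second moments in the spectral domain. The coefficient of the cross-spectrum of $\rvv$ and $\rvw$ is
\[
\overline H\left(\frac{1+\overline B}{Q}-2\lambda\overline B\right)=\frac\psi H,
\]
and the coefficient of the spectrum of $\rvv$ is $1/Q-2\lambda=-|W|^2$. Hence
\[
\E[\rvg_0^2]-2\lambda\E[\rvx_{1,0}^2]
=1-2\lambda P_1+2\,\E\bigl[\rvw_0\,((\psi/H)\rvv)_0\bigr]-\E[(W\rvv)_0^2].
\]
The filter $\psi/H$ is stable, and $\rvv_i$ is $\cG_{-1}$-measurable for $i\le0$. The cross term therefore vanishes. Since $\E[\rvx_{1,0}^2]\le P_1$, we obtain $\E[\rvg_0^2]-1\le-\E[(W\rvv)_0^2]$, and \eqref{eq:I1} completes the proof.
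\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tracking}]
Factor $WBH=\zeta^kb_0U$, where $U$ is stable and has no zeros in $|\zeta|<1$. Then
\begin{equation}\label{eq:track}
W\rvx_1=\zeta^kU\rvxi+W\rvv,
\end{equation}
and the left side, up to time $k$, is $\cF_{k-1}$-measurable. Let $J$ be the number of zeros of $U$ on the unit circle.

If $J=0$, as for a regular pair, apply the stable filter $1/U$ to \eqref{eq:track} and evaluate at time $k$. By Lemma~\ref{lem:removal}, this estimates $\rvxi_0$ with mean square error at most $K\varepsilon$.

If $J\ge1$, apply $1/U(\varrho\zeta)$ with $0\le\varrho<1$ instead. Its modulus on the circle is at most $K(1-\varrho)^{-J}$. A zero $\omega$ on the circle contributes to $U(\zeta)/U(\varrho\zeta)$ the factor
\[
\frac{1-\zeta/\omega}{1-\varrho\zeta/\omega}=1-\frac{(1-\varrho)\zeta/\omega}{1-\varrho\zeta/\omega}.
\]
This factor is bounded by $2$, and its squared $L^2$ distance from $1$ is at most $1-\varrho$. The remaining factor is uniformly $1+O(1-\varrho)$. The mean square error is thus at most $K\bigl((1-\varrho)+\varepsilon(1-\varrho)^{-2J}\bigr)$. Take $\gamma=1/(2J+1)$ and $1-\varrho=\varepsilon^\gamma$.
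\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Put $\rvnu:=\rvt_0-\rvxi_0/\beta$. The terms in $\rvw_0$ cancel, so $\rvnu$ is $\cG_{-1}$-measurable. Since $\rvt_0$ is $\cF_{k-1}$-measurable,
\begin{equation}\label{eq:nu}
\mmse(\rvnu\mid\cF_{k-1})\le\delta/\beta^2.
\end{equation}

\emph{(i)} We show that $\rvnu$ is almost known before time $0$. Write $\E[\rvnu\mid\cF_{k-1}]=g(\rvt_0,\ldots,\rvt_{k-1})$, where the function $g$ is $\cF_{-1}$-measurable. Let $\rvw'_0,\ldots,\rvw'_{k-1}$ be i.i.d.\ $\mathcal N(0,1)$ and independent of everything else. For $\eta>0$ and $0\le j\le k$, let
\[
\pi_j:=\Pr\bigl(|\rvnu-g(\rvt_0,\ldots,\rvt_{j-1},\rvw'_j,\ldots,\rvw'_{k-1})|>\eta\bigr).
\]
By \eqref{eq:nu}, $\pi_k\le\delta/(\beta\eta)^2$. Given $\cG_{j-1}$, the variable $\rvt_j$ is $\mathcal N(\rvs_j,1)$. If $|s|,|t|\le A$, the ratio of the $\mathcal N(0,1)$ density to the $\mathcal N(s,1)$ density at $t$ is at most $e^{3A^2/2}$. Hence, for every $A>0$,
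\[
\pi_j\le(1+P')/A^2+e^{3A^2/2}\pi_{j+1}.
\]
By backward induction, $\pi_0\le\eta$ once $\delta$ is below a threshold that depends only on $\eta,k,\beta,P'$.

Let $\hat\rvnu:=g(\rvw'_0,\ldots,\rvw'_{k-1})$. Conditioning on $\rvw'$ does not change $h(\rvt_0\mid\cF_{-1})$. On the event $|\rvnu-\hat\rvnu|\le\eta$, we have $|\rvt_0-\hat\rvnu|\le|\rvxi_0|/\beta+\eta$. On its complement, we use $\E[\rvt_0^2]\le1+P'$. Conditioning on which of the two occurs and applying the Gaussian entropy bound in \eqref{eq:I2} gives
\[
I_2\le h_2(\pi_0)+\frac{1-\pi_0}2\log\frac{(1/\beta+\eta)^2}{1-\pi_0}+\frac{\pi_0}2\log\frac{1+P'}{\pi_0}.
\]
The right side tends to $\log(1/\beta)=R_0$ as $\eta\to0$, uniformly in $\pi_0\le\eta$.

\emph{(ii)} For a Gaussian code, $V_j:=\Var(\rvt_j\mid\cF_{j-1})\ge1$ and $V_\nu:=\Var(\rvnu\mid\cF_{-1})$ depend only on $\rvtau$, and $\E[V_j]\le1+P'$. Since $h(\rvt_j\mid\cF_{j-1},\rvnu)\ge h(\rvw_j)$, the observation $\rvt_j$ carries at most $\frac12\log V_j$ nats about $\rvnu$ for each value of $\rvtau$. Therefore
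\[
\Var(\rvnu\mid\cF_{k-1})\ge V_\nu/(V_0\cdots V_{k-1}).
\]
Also $\sqrt{V_0}\le1/\beta+\sqrt{V_\nu}$, so $\frac12\log V_0\le R_0+\beta\sqrt{V_\nu}$. We use this bound on the event $\max_{j<k}V_j\le A$. The complement has probability at most $k(1+P')/A$, and there we use $\frac12\log V_0\le\sqrt{V_0}$. By \eqref{eq:nu} and the Cauchy--Schwarz inequality,
\[
I_2=\tfrac12\E[\log V_0]\le R_0+\sqrt{A^k\delta}+(1+P')\sqrt{k/A}.
\]
Take $A=\delta^{-1/(k+1)}$.

\emph{(iii)} Now $k=1$ and $\rvxi=\rvw$, so the hypothesis reads $\delta_0:=\E[1-1/V_0]\le\delta$. If $\delta_0=0$, then $I_2=0$. Otherwise, use $\log V\le(1-1/V)(1+\log V)$ and Jensen's inequality with the weight $(1-1/V_0)/\delta_0$ to get
\[
\E[\log V_0]\le\delta_0+\delta_0\log\frac{\E[V_0-1]}{\delta_0}\le\delta+\delta\log\left(1+\frac{P'}\delta\right).
\]

\emph{(iv)} Here the hypothesis is $\mmse(\rvs_0\mid\cF_0)\le\delta$. Let $V:=\Var(\rvs_0\mid\cF_{-1})$. We have $\sigma\rvs_0=\rvx_{2,0}-\sum_{l\ge1}H_l\rvs_{-l}$, where the Taylor coefficients $H_l$ are absolutely summable. By stationarity, each $\rvs_{-l}$ can be estimated from $\cF_{-1}$ with mean square error at most $\delta$. Thus
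\begin{equation}\label{eq:Vbar}
\sqrt{\E[V]}\le\sqrt{P_2}/\sigma+K\sqrt\delta.
\end{equation}

Fix $0<\eta<1$ and $a\ge2$, and put $\rvu:=\rvs_0-\E[\rvs_0\mid\cF_{-1}]$. Let $\rvc$ record the integer $\operatorname{sign}(\rvu)\lfloor|\rvu|/a\rfloor$. When $V>\eta^2a^2/2$, let it also record the sign of $\rvu$. By \eqref{eq:I2},
\begin{equation}\label{eq:split}
I_2\le\mathsf H(\rvc\mid\cF_{-1})+I(\rvs_0;\rvt_0\mid\cF_{-1},\rvc)
\le\mathsf H(\rvc\mid\cF_{-1})+\tfrac12\mmse(\rvu\mid\cF_{-1},\rvc).
\end{equation}

For the first term we use the elementary bound
\begin{equation}\label{eq:theta}
\textstyle\sum_{j\in\mathbb Z}\mu^{j^2}\le1+4\mu\le e^{4\mu},\qquad0<\mu\le\tfrac12.
\end{equation}
Compare the law of the integer with the distribution proportional to $\mu^{j^2}$, where $\mu=a^{-2}$. The second moment of the integer is at most $\E[V]/a^2$, and the sign is recorded with probability at most $2\E[V]/(\eta a)^2$. This gives
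\begin{equation}\label{eq:entropy}
\mathsf H(\rvc\mid\cF_{-1})\le\frac{\E[V]\log a^2+4+2\E[V]/\eta^2}{a^2}.
\end{equation}

For the second term, condition on $(\cF_{-1},\rvc)$, and let $\rvu'$ be a conditionally independent copy of $\rvu$. Let $\phi$ and $\overline\Phi$ be the standard normal density and tail. For any estimator $f$, with all expectations conditional,
\begin{align}
\E[(\rvu-f(\rvu+\rvw_0))^2]
&=\tfrac12\,\E\!\int\bigl[(\rvu-f(t))^2\phi(t-\rvu)+(\rvu'-f(t))^2\phi(t-\rvu')\bigr]dt\nonumber\\
&\ge\tfrac12\,\E\bigl[(\rvu-\rvu')^2\,\overline\Phi(|\rvu-\rvu'|/2)\bigr].\label{eq:twopoint}
\end{align}
The inequality uses $(u-f)^2+(u'-f)^2\ge(u-u')^2/2$ and $\int\min\{\phi(t-u),\phi(t-u')\}dt=2\overline\Phi(|u-u'|/2)$.

We claim that \eqref{eq:twopoint} is at least $\frac14\overline\Phi((1+\eta)a/2)\Var(\rvu\mid\cF_{-1},\rvc)$. This is immediate for cells of diameter at most $a$. The only other cell is $(-a,a)$, which occurs when $V\le\eta^2a^2/2$. There, Chebyshev's inequality gives $|\rvu'|\le\eta a$ with conditional probability at least $\frac12$. For each such $\rvu'$, we have $|\rvu-\rvu'|\le(1+\eta)a$, and the mean of $(\rvu-\rvu')^2$ over $\rvu$ is at least the conditional variance. This proves the claim. Averaging it yields
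\begin{equation}\label{eq:cellvar}
\mmse(\rvu\mid\cF_{-1},\rvc)\le\frac{4\delta}{\overline\Phi((1+\eta)a/2)}.
\end{equation}

Choose $a^2=8(1-\eta)\log(1/\delta)/(1+\eta)^2$. The right side of \eqref{eq:cellvar} is then $\delta^{\eta+o(1)}$. Combining \eqref{eq:Vbar}, \eqref{eq:split}, and \eqref{eq:entropy} proves (iv) with an extra factor $(1+\eta)^2/(1-\eta)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Technical lemmas}\label{sec:technical}
\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
Feedback capacity is an unbounded function of the power, and it is concave by time sharing. It thus has a supergradient $\lambda>0$ at $P_1$. Every pair in \eqref{eq:kim}, of any power $\tilde P$, has rate at most
\begin{equation}\label{eq:tangent}
C_1+\lambda(\tilde P-P_1).
\end{equation}
Applied to $(0,B)$, this shows $\avg{|B|^2S}=P_1$.

We make two perturbations. First take the pair $(t1_E,B)$, where $E$ is a symmetric set of frequencies and $t>0$. By \eqref{eq:tangent}, $\frac12\avg{1_E\log(1+t/Q)}\le\lambda t\avg{1_E}$. Dividing by $t$ and letting $t\downarrow0$ gives $Q\ge1/(2\lambda)$ almost everywhere. In particular, $|1+B|$ is bounded away from zero.

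Next take $(0,B+t\zeta^j)$ with $j\ge1$ and $t$ real. Differentiating at $t=0$ gives $\avg{\psi\zeta^j}=0$, so $\psi\in\mathcal H^2$. Multiplying the definition of $\psi$ by $1+B$ and rearranging gives
\begin{equation}\label{eq:identity}
|D|^2(2\lambda Q-1)=(1+B)\bigl(2\lambda|N|^2-|D|^2\psi\bigr).
\end{equation}
As in \cite{SXH}, the left side is real and the right side has no Fourier coefficients below $-d$. Both are therefore a trigonometric polynomial $T$ of degree at most $d$. If $T=0$, then $2\lambda S=\psi$ is a real function in $\mathcal H^2$ and hence constant, contrary to Assumption~\ref{ass:nonwhite}. Thus $Q$ is rational and positive, and $2\lambda-1/Q$ is rational, nonnegative, and not identically zero. Spectral factorization gives (i).

Write $Q=|G|^2$ with $G$ and $1/G$ stable. The function $b:=(1+B)H/G$ is inner, and by \eqref{eq:identity} it divides the nonzero polynomial $\zeta^dT$. So $b$ is a finite Blaschke product and $B$ is stable. Then $\psi$ is a rational function in $\mathcal H^2$, which gives (ii).

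Let $d=1$. Since $|b(0)|=e^{-C_1}\in(0,1)$, $b$ has a zero $\alpha\ne0$. The zeros of $T$ are then exactly $\alpha$ and $1/\overline\alpha$. Hence $W$ has no zeros on the circle, and $\alpha$ is the only zero of $1+B$ in the closed disk. It is simple and real. By (ii),
\[
(HB)(1/\zeta)=\frac1{2\lambda H(\zeta)}\left(\frac1{1+B(\zeta)}-\psi(\zeta)\right).
\]
The left side is analytic in $|\zeta|\ge1$ and vanishes at infinity. The only singularity of the right side in $|\zeta|\le1$ is a simple pole at $\alpha$. So both sides equal $\kappa/(\zeta-\alpha)$ with $\kappa\ne0$. Thus $B/\zeta=\kappa/\bigl(H(\zeta)(1-\alpha\zeta)\bigr)$, which has no zeros in $|\zeta|\le1$.
\end{proof}

The next lemma is the decoding step of the generalized SK scheme \cite{SK,Kim,FS}, stated for an arbitrary noise sequence.

\begin{lemma}[SK constellation]\label{lem:sk}
Let $p$ be a real polynomial with $p(0)=1$ whose zeros $\alpha_1,\ldots,\alpha_\ell$ lie in $|\zeta|<1$, and let $r=\sum_j\log(1/|\alpha_j|)$. For large $n$ there are uniformly bounded sets $\mathcal P_n(p)$ of real polynomials of degree less than $\ell$, with $|\mathcal P_n(p)|\ge e^{nr-o(n)}$, and a decoder with the following property. It recovers $\theta\in\mathcal P_n(p)$ from the first $n$ coefficients of $\theta+pf$ whenever the first $n$ coefficients of $f$ have Euclidean norm at most $n$.
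\end{lemma}

\begin{proof}
The observed coefficients form a polynomial. It differs from $\theta$ by a multiple of $p$ and by $\ell$ terms of degrees $n,\ldots,n+\ell-1$ with coefficients $O(n)$. At a zero $\alpha$ of $p$, its derivatives of order below the multiplicity therefore agree with those of $\theta$ up to $O(n^\ell|\alpha|^n)$.

Take the real and imaginary parts of these derivatives, using one zero from each conjugate pair. By Hermite interpolation, they form $\ell$ real coordinates for $\theta$, one for each $\alpha_j$. In coordinate $j$, use a grid in $[0,1]$ with spacing $n^{\ell+1}|\alpha_j|^n$, and decode to the nearest grid point.
\end{proof}

\begin{lemma}[A linear code at the corner]\label{lem:linearcorner}
For all sufficiently large $P_2$, $(C_1,R_0)\in\cC_\lin$.
\end{lemma}

\begin{proof}
Let $p_0$ be the polynomial with $p_0(0)=1$ and the zeros listed in \eqref{eq:R0}. It divides $B$, whereas $p_1$ divides $1+B$, so $p_0$ and $\zeta p_1$ are coprime. Choose a real polynomial $B_2$ such that $\zeta p_1$ divides $B_2$ and $p_0$ divides $1+B_2$. Put $\Gamma:=1+B+B_2$. With message polynomials $\theta_1,\theta_2$, let the users send the power series
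\[
\rvx_1=\frac{\theta_1}{p_1}+\frac B\Gamma\,\rvy,\qquad
\rvx_2=\frac{\theta_2}{p_0}+\frac{B_2}\Gamma\,\rvy.
\]
These inputs have the form \eqref{eq:linear}. Solving the channel equation gives $\rvy/\Gamma=\rvz+\theta_1/p_1+\theta_2/p_0$, and hence
\[
\rvx_1=B\rvz+\frac{1+B}{p_1}\theta_1+\frac B{p_0}\theta_2,\qquad
\rvx_2=B_2\rvz+\frac{B_2}{p_1}\theta_1+\frac{1+B_2}{p_0}\theta_2.
\]
All filters here are stable. For bounded $\theta_j$, the powers thus tend to $P_1$ and $\avg{|B_2|^2S}$. The receiver computes
\[
p_0p_1\rvy/\Gamma=p_0\theta_1+p_1\theta_2+p_0p_1\rvz.
\]
User~1 chooses $\theta_1$ with $\deg\theta_1<\deg p_1$ so that $p_0\theta_1\bmod p_1$ is its point of $\mathcal P_n(p_1)$. User~2 does the same with $p_0$ and $p_1$ exchanged. Since $\|\rvz^n\|=O(\sqrt n)$ with probability tending to one, Lemma~\ref{lem:sk} recovers both messages, at rates tending to $C_1$ and $R_0$. If $P_2\ge\avg{|B_2|^2S}$, appending $o(n)$ idle channel uses meets both power constraints.
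\end{proof}

\subsection{Proof of Proposition~\ref{prop:scheme}}\label{sec:proofscheme}
\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Constants in this proof may depend on $m,q,\eta$, but not on $a$ or $P_2$. We take $a\ge1$ large and set
\[
\mu:=\exp\{-(1-\eta/2)a^2/(8\sigma_q^2)\}.
\]
By \eqref{eq:theta}, at most $e^{n\Lambda(\mu)}$ points of $a\mathbb Z^n$ have squared norm at most $n\mu$, where $\Lambda(\mu):=\mu\log(1/\mu)+4\mu$.

\emph{Estimation errors.}
Let $\rve:=\hat\rvz-\rvz$. At pilots, $\rve_i=0$. Elsewhere, since $\rvx_{2,i}\in a\mathbb Z$,
\[
\rve_i=-\Bigl[\rvz_i-\textstyle\sum_{l=1}^qc_l\hat\rvz_{i-l}\Bigr]_a\in a\mathbb Z.
\]
Thus the errors in a frame depend only on the noise in that frame. By induction they all vanish if every prediction residual $\rvz_i-\sum_lc_l\rvz_{i-l}$ at a non-pilot time of the frame has modulus below $a/2$. This condition fails with probability at most $2me^{-a^2/(8\sigma_q^2)}$.

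In all cases, $\hat\rvz_i$ is within $a/2$ of its prediction at non-pilot times. Hence $|\rve_i|\le K(a+\max_j|\rvz_j|)$, where the maximum is over the frame. H\"older's inequality now gives, for large $a$,
\begin{equation}\label{eq:moments}
\E[\rve_i^2]\le\mu/2,\qquad \E|\rve_i\rvg|\le\mu
\end{equation}
for every standard normal variable $\rvg$, whatever its joint law with $\rve_i$. The noise is mixing, so the ergodic theorem over frames gives $\|\rve\|^2\le n\mu$ with probability tending to one.

\emph{Power constraint.}
Let $L$ be the $n'\times n'$ lower triangular Toeplitz matrix of $B$. Its norm is at most $\max|B|$, and the coordinates of $L^\top L\rvz$ are centered Gaussian variables with bounded variances. By \eqref{eq:moments},
\[
\E\|L\hat\rvz\|^2=\E\|L\rvz\|^2+2\,\E[\rve^\top L^\top L\rvz]+\E\|L\rve\|^2\le n'(P_1+K\mu)+o(n).
\]
The bounded sequence $\theta$ adds $o(n)$. Therefore $n'=\lfloor(1-K'\mu)n\rfloor$, with a suitable constant $K'$, meets the constraint of user~1 for every codebook. User~2 meets its constraint by the definition of $\mathcal X_n$.

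\emph{Decoding user 2.}
We have $[\rvy]_a-\rvx_2=[\rvx_1+\rvz]_a$. Moreover $|[u]_a|\le4(|u|-a/4)^+$, and the right side is $4$-Lipschitz in $u$. Up to time $n'$, the sequence $\rvx_1+\rvz$ is the sum of the stationary Gaussian process $(1+B)\rvz$, the vector $L\rve$, and a transient of bounded expected energy. After time $n'$ it equals $\rvz$.

By the ergodic theorem and the Gaussian tail bound, there is $c'>0$ such that $\|[\rvy]_a-\rvx_2\|^2\le n\mu'$ with probability tending to one, where $\mu':=e^{-c'a^2}$. Each incorrect codeword is uniform on $\mathcal X_n$ and independent of $\rvy$. The probability that one of them passes the test is at most $e^{nR_2+n\Lambda(\mu')}/|\mathcal X_n|$. Counting vectors with entries in $\{0,a\}$, or with entries in $a\mathbb Z\cap[0,\sqrt{P_2}]$, gives
\[
\log|\mathcal X_n|\ge n(1-q/m)\chi(P_2/a^2)-o(n).
\]
Since $\Lambda(\mu')<e^{-ca^2}$ for $c=c'/2$ and large $a$, the rate $R_2$ in \eqref{eq:rates} is decodable.

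\emph{Decoding user 1.}
Suppose that $\rvx_2$ has been removed. For the true error pattern, the SK decoder receives the first $n'$ coefficients of
\[
\rvy-\rvx_2+\rve=\rvx_1+\hat\rvz=\theta+p_1\cdot\frac{1+B}{p_1}\,\hat\rvz.
\]
The filter $(1+B)/p_1$ is stable, so Lemma~\ref{lem:sk} returns $\theta$ with probability tending to one. The list of all results has at most $e^{n\Lambda(\mu)}$ entries and is independent of the incorrect codewords of user~1. It contains one of them with probability at most $e^{nR_1+n\Lambda(\mu)-n'C_1+o(n)}$.

Hence every $R_1<C_1-K'\mu C_1-\Lambda(\mu)$ is decodable. For large $a$ this includes the value in \eqref{eq:rates}. The error probability averaged over the codebooks tends to zero, so suitable deterministic codebooks exist.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Optimal single-user inputs for nonwhite rational noise have no feedback-independent component, and this forces a nearly optimal encoder to track the noise. On the MAC, that requirement caps the rate of the other user at the corner by a quantity $R_0$ that does not grow with its power. It also makes lattice signaling with modulo feedback superior to every linear-feedback code. Both conclusions of Ozarow's theorem therefore fail for every nonwhite positive rational spectrum at suitable powers, and for first-order noise at all powers.

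Our results concern the corners of the region. They do not determine the rest of the boundary, and they do not decide whether linear feedback achieves the sum capacity with colored noise. When $R_0>0$, the corner point at small $P_2$ also remains to be found.

\end{document}
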